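# The exact constant in Voiculescu's formula for the quasicentral modulus, and the ideals for which the formula holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voiculescu proved that the $n$-th power of the quasicentral modulus of a commuting hermitian $n$-tuple, relative to $(\mathcal C_{p_1}^-,\dots,\mathcal C_{p_n}^-)$ with $\sum 1/p_j=1$, is an unspecified constant times the integral of the absolutely continuous multiplicity. We show that the constant is $\prod_j p_j\Gamma(2-1/p_j)/(\pi^n n!)$. We also characterize all $n$-tuples of proper normed ideals for which such a formula holds, and for all of them we determine the modulus up to an absolute factor.

## 1. Introduction

Throughout, $n\ge2$ and Hilbert spaces are separable. A *norming function* $\Phi$ is a norm on finitely supported sequences $a$ that depends only on the decreasing rearrangement $a^*$ of $|a|$. We do not normalize it. Applied to singular values, it gives a norm $|\cdot|_\Phi$ on finite rank operators, whose completion is an ideal $\mathcal G^{(0)}_\Phi$. Let $1_m$ be the sequence of $m$ ones. We call $\Phi$ *proper* if $\Phi(1_m)\to\infty$, that is, if $\mathcal G_\Phi^{(0)}$ is not the ideal of all compact operators. The ideal $\mathcal C_p^-$ corresponds to $\Phi_p^-(a)=\sum_i a_i^*\,i^{-1+1/p}$.

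Let $\mathcal R_1^+$ be the directed set of finite rank positive contractions. For $\varphi=(\Phi_1,\dots,\Phi_n)$ and bounded operators $\tau=(T_1,\dots,T_n)$, the *quasicentral modulus* is
$$k_\varphi(\tau)=\liminf_{A\in\mathcal R_1^+}|[\tau,A]|_\varphi,\qquad |[\tau,A]|_\varphi=\max_j|[T_j,A]|_{\Phi_j}.$$

A *commuting tuple* will mean an $n$-tuple of commuting bounded hermitian operators. The words "singular" and "absolutely continuous" refer to its spectral measure and to Lebesgue measure on $\mathbb R^n$. We write $M(\tau)\in[0,\infty]$ for the integral of the multiplicity function of the absolutely continuous part, and we use the convention $0\cdot\infty=0$.

A commuting tuple is *diagonalizable mod $\varphi$* if there are simultaneously diagonal hermitian operators $D_j$ with $T_j-D_j\in\mathcal G^{(0)}_{\Phi_j}$. This is equivalent to $k_\varphi(\tau)=0$ [2, Props. 3.3 and 7.1].

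### Known results

Voiculescu [1] proved that $k_\varphi(\tau)^n=\gamma_nM(\tau)$ when every $\Phi_j$ equals $\Phi_n^-$. Here $0<\gamma_n<\infty$. The main theorem of [2], Theorem 10.1, extends this to $\Phi_j=\Phi^-_{p_j}$ with $\sum1/p_j=1$, again with an unspecified constant in $(0,\infty)$. The value $\gamma_1=1/\pi$ is known [3, §7]. To my knowledge, none of these constants has been determined for $n\geq 2$.

For a single ideal, Bercovici and Voiculescu [5] proved that all commuting tuples are diagonalizable unless the ideal is contained in $\mathcal C_n^-$. For general tuples of ideals, [2, §7] gives sufficient conditions for diagonalizability. Later work treats fractal spectral measures [6, 7, 8] and semifinite von Neumann algebras [9].

### New results

A *gauge* is a concave nondecreasing function $W$ on $[0,\infty)$, affine between consecutive integers, with $W(0)=0<W(1)$. It defines the Lorentz norming function
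$$\Phi_W(a)=\sum_i a_i^*\,\bigl(W(i)-W(i-1)\bigr).$$
For a tuple of gauges $\mathbf W=(W_1,\dots,W_n)$, write $k_{\mathbf W}$ for the corresponding modulus, and put
$$L(\mathbf W)=\liminf_{t\to\infty}\frac{W_1(t)\cdots W_n(t)}{t}.$$

**Theorem A.** *Let $1<p_j<\infty$ and $\sum_j1/p_j=1$. For $\varphi=(\Phi^-_{p_1},\dots,\Phi^-_{p_n})$ and every commuting tuple $\tau$,*
$$k_\varphi(\tau)^n=\frac{1}{\pi^n\,n!}\Bigl(\prod_{j=1}^n p_j\,\Gamma(2-1/p_j)\Bigr)M(\tau).$$
*More generally, suppose that the gauges $W_j$ satisfy $W_j(st)/W_j(t)\to s^{1/p_j}$ as $t\to\infty$, for every $s>0$, and that $L(\mathbf W)<\infty$. Then*
$$k_{\mathbf W}(\tau)^n=\frac{L(\mathbf W)}{\pi^n\,n!}\Bigl(\prod_{j=1}^n\Gamma(2-1/p_j)\Bigr)M(\tau).$$

In particular,
$$\gamma_n=\frac1{n!}\Bigl(\frac{n\,\Gamma(2-1/n)}{\pi}\Bigr)^n,\qquad \gamma_2=\frac1{2\pi}.$$
For the pair $(\mathcal C_p^-,\mathcal C_q^-)$ with $1/p+1/q=1$, the constant is $1/(2\pi\sin(\pi/p))$.

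For general $\varphi$, call $\mathbf W$ *admissible* if $\Phi_{W_j}\le\Phi_j$ for all $j$, and define
$$\Theta(\varphi)=\sup\{L(\mathbf W):\mathbf W\text{ admissible}\}\in[0,\infty].$$
If $\Phi_j=\Phi_{W_j}$ for all $j$, then $\Theta(\varphi)=L(\mathbf W)$.

**Theorem B.** *Let $\varphi$ be any $n$-tuple of proper norming functions.*

1. *If $\Theta(\varphi)<\infty$, then $k_\varphi(\tau)^n=\gamma_\varphi M(\tau)$ for every commuting tuple $\tau$, where*
$$\Bigl(\frac{2}{3\pi n}\Bigr)^n\Theta(\varphi)\le\gamma_\varphi\le\frac{\Theta(\varphi)}{\pi^n\,n!}.\tag{1}$$
2. *If $\Theta(\varphi)=\infty$, then $k_\varphi(\tau)=\infty$ whenever $M(\tau)>0$, and $k_\varphi(\tau)>0$ for some singular commuting tuple.*

*Consequently, Voiculescu's formula holds with a constant in $(0,\infty)$ if and only if $0<\Theta(\varphi)<\infty$. This is also exactly the case in which diagonalizability mod $\varphi$ is equivalent to singularity. All commuting tuples are diagonalizable mod $\varphi$ if and only if $\Theta(\varphi)=0$.*

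Since $n!\ge(n/e)^n$, the bounds (1) determine $k_\varphi$ within a factor $3e/2$, independently of $n$ and $\varphi$. No regularity of the ideals is assumed. For example, $\Theta=1$ for the pair formed by the Macaev ideal (weights $1/i$) and the Lorentz ideal with weights $1/\log(i+1)$.

**Corollary C.** *Let the $\Phi_j$ be proper. All commuting tuples are diagonalizable mod $\varphi$ in each of the following cases.*

1. *$\mathcal C^-_{p_j}\subset\mathcal G^{(0)}_{\Phi_j}$ for all $j$, with $p_j$ as in Theorem A, and at least one inclusion is strict.*
2. *$n=2$ and $\Phi_2$ is the dual norm $\Phi_1^*$.*

Part 1 strengthens [2, Prop. 7.6]. Part 2 extends the vanishing statement of [2, Prop. 7.5] and removes its singularity assumption.

The proofs reduce the modulus, with no loss in the constant, to a variational problem for functions on $\mathbb R^n$. We solve that problem with explicit test functions and matching vector fields. The singular integral estimates of [2] are not used.

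## 2. Operator-theoretic reductions

We use three elementary facts from [2, Props. 3.1, 3.2, 3.5, 3.7]. They hold for arbitrary tuples of bounded operators. Normalization of the $\Phi_j$ is irrelevant, since rescaling $\Phi_j$ amounts to rescaling $T_j$.

- **(K1)** $k_\varphi(\tau)$ is the minimum of $\liminf_i|[\tau,A_i]|_\varphi$ over sequences $A_i\in\mathcal R_1^+$ tending strongly to $I$.
- **(K2)** $\max(k_\varphi(\tau),k_\varphi(\tau'))\le k_\varphi(\tau\oplus\tau')\le k_\varphi(\tau)+k_\varphi(\tau')$. The modulus of a countable direct sum is the limit of the moduli of its partial sums.
- **(K3)** The modulus of a finite direct sum is unchanged if each summand is translated by its own scalar $n$-tuple.

If projections $P_i$ commute with $\tau$ and tend strongly to $I$, then (K1) and a diagonal choice give
$$k_\varphi(\tau)\le\liminf_i k_\varphi(\tau|_{\operatorname{ran}P_i}).\tag{2}$$

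For a bounded Borel set $\Omega$, let $\delta_\Omega$ be the tuple of coordinate multiplications on $L^2(\Omega)$. Define
$$\gamma_\varphi=k_\varphi(\delta_{[0,1]^n})^n\in[0,\infty].$$
The next lemma is [2, Prop. 10.2] when $\gamma_\varphi<\infty$. We need the infinite case as well.

**Lemma 1.** *If $\tau$ is an absolutely continuous commuting tuple, then $k_\varphi(\tau)^n=\gamma_\varphi M(\tau)$.*

*Proof.* We first show that $|\Omega|<|\Omega'|$ implies $k_\varphi(\delta_\Omega)\le k_\varphi(\delta_{\Omega'})$. Fix $\varepsilon\in(0,1)$. Call a cube of a dyadic grid *good* for a set if the set has density greater than $1-\varepsilon$ in it. As the mesh tends to zero, the union of the good cubes converges in measure to the set. So for a fine grid we can translate the good cubes of $\Omega$ onto distinct good cubes of $\Omega'$.

Let $\Omega_\varepsilon$ be the part of $\Omega$ carried into $\Omega'$ in this way. By (K2) and (K3), $k_\varphi(\delta_{\Omega_\varepsilon})\le k_\varphi(\delta_{\Omega'})$. If the grids are fine enough, $|\Omega\setminus\Omega_\varepsilon|\to0$ as $\varepsilon\to0$. The claim follows from (2).

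By dilation, the lemma holds for $\delta_\Omega$ when $\Omega$ is a cube. By the claim, it then holds for all $\Omega$. A general $\tau$ is a countable direct sum of tuples $\delta_{\Omega_i}$ with $\sum|\Omega_i|=M(\tau)$. Translate finitely many of the $\Omega_i$ to disjoint positions and apply (K3) and (K2). ∎

The next lemma is a quantitative form of [2, Prop. 4.3]. We call $\mathbf W$ *unbounded* if every $W_j$ is unbounded.

**Lemma 2.** *If the $\Phi_j$ are proper, then $k_\varphi(\tau)=\sup k_{\mathbf W}(\tau)$ and $\Theta(\varphi)=\sup L(\mathbf W)$, both suprema being over unbounded admissible $\mathbf W$.*

*Proof.* Clearly $k_{\mathbf W}\le k_\varphi$ for admissible $\mathbf W$. Let $0<c<k_\varphi(\tau)$. For some $B\in\mathcal R_1^+$, the convex set $\{[\tau,A]:B\le A\in\mathcal R_1^+\}$ misses the open $|\cdot|_\varphi$-ball of radius $c$. By the Hahn–Banach theorem there are functionals $\ell_j$ on the finite rank operators, with norms $\|\ell_j\|$ relative to $|\cdot|_{\Phi_j}$, such that
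$$\sum_j\|\ell_j\|=1,\qquad \operatorname{Re}\sum_j\ell_j([T_j,A])\ge c\quad\text{for }B\le A\in\mathcal R_1^+.$$

Write $\ell_j(Y)=\operatorname{Tr}(Z_jY)$ with $Z_j$ bounded. If $\ell_j\ne0$, define $W_j(m)=\|\ell_j\|^{-1}\sum_{i\le m}s_i(Z_j)$, where the $s_i$ are the approximation numbers. For finite rank $Y$, the standard identity
$$\sup_{\|U\|,\|U'\|\le1}|\operatorname{Tr}(ZUYU')|=\sum_is_i(Z)s_i(Y)$$
gives $|\ell_j(Y)|/\|\ell_j\|\le|Y|_{\Phi_{W_j}}\le|Y|_{\Phi_j}$. If $\ell_j=0$, take $W_j(t)=\Phi_j(1_1)\min(t,1)$. Then $\mathbf W$ is admissible and $k_{\mathbf W}(\tau)\ge c$.

It remains to arrange unboundedness. Averaging over permutations gives $\Phi_j(a)\ge\Phi_j(1_m)\,m^{-1}\sum_{i\le m}a_i^*$. Choose $m_i$ with $\Phi_j(1_{m_i})\ge4^i$ for all $j$. The gauges
$$W_j^0(t)=\sum_{i\ge1}2^{-i}\Phi_j(1_{m_i})\min(t/m_i,1)$$
form an unbounded admissible tuple. Replacing any admissible $\mathbf W$ by $(1-\varepsilon)\mathbf W+\varepsilon\mathbf W^0$ and letting $\varepsilon\to0$ proves both assertions. ∎

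The following argument is that of [2, Props. 7.2 and 7.3].

**Lemma 3.** *If $\mathbf W$ is unbounded and $L=L(\mathbf W)<\infty$, then $k_{\mathbf W}$ vanishes on singular commuting tuples.*

*Proof.* First let $\tau$ be the coordinate tuple on $L^2(\nu)$, for a finite measure $\nu$ on $[0,1)^n$. Let $t\to\infty$ along a sequence with $\prod_j W_j(t)\le(L+1)t$. Divide the $j$-th side of the cube into $\lfloor W_j(t)\rfloor$ equal parts, and let $P_t$ be the projection onto the functions constant on the resulting boxes.

Then $P_t\to I$ strongly. The commutator $[T_j,P_t]$ has norm at most $1/\lfloor W_j(t)\rfloor$ and rank at most $2(L+1)t$. Concavity of $W_j$ and (K1) give $k_{\mathbf W}(\tau)\le2(L+1)$. By dilation, a cyclic tuple carried by a half-open cube of side $a$ has modulus at most $2(L+1)a$.

By (K2), it suffices to prove the lemma for a cyclic tuple whose spectrum is a compact null set. Cover the spectrum by $m$ half-open grid cubes of side $h$, with $mh^n<\varepsilon$. Translate them to disjoint positions inside a cube of side $\lceil m^{1/n}\rceil h\le2\varepsilon^{1/n}$. The new tuple is cyclic, and by (K3) it has the same modulus. Let $\varepsilon\to0$. ∎

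**Lemma 4.** *For a commuting tuple $\tau$, we have $k_\varphi(\tau)=k_\varphi(e^{iT_1},\dots,e^{iT_n})$.*

*Proof.* Partition the spectrum into finitely many Borel sets of diameter at most $h$, with spectral projections $P_a$. The map $A\mapsto\sum_a P_aAP_a$ preserves $\mathcal R_1^+$ and strong convergence to $I$. It does not increase the commutator norms for either tuple. So in (K1) we may restrict to $A$ commuting with all $P_a$.

Write $T_j=C_j+Y_j$, where $C_j$ is a real linear combination of the $P_a$ and $\|Y_j\|\le h$. For such $A$,
$$[T_j,A]=[Y_j,A],\qquad[e^{iT_j},A]=e^{iC_j}[e^{iY_j},A].$$
Since $|[Y_j^l,A]|_{\Phi_j}\le lh^{l-1}|[Y_j,A]|_{\Phi_j}$, we have
$$\bigl|[e^{iY_j},A]-i[Y_j,A]\bigr|_{\Phi_j}\le(e^h-1)\,|[Y_j,A]|_{\Phi_j}.$$
Hence the modulus of the unitary tuple lies between $(2-e^h)k_\varphi(\tau)$ and $e^hk_\varphi(\tau)$. Let $h\to0$. ∎

## 3. A variational problem on $\mathbb R^n$

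In Sections 3–6, $\mathbf W$ is unbounded, $L=L(\mathbf W)$, and
$$\kappa=k_{\mathbf W}(\delta_{[0,2\pi)^n})=2\pi\gamma_{\mathbf W}^{1/n}.$$
For a function $g$ on $\mathbb R^n$, or on $\mathbb Z^n$ with counting measure, let $g^*$ be the decreasing rearrangement of $|g|$, and put
$$\|g\|_W=\int_0^\infty W(|\{|g|>s\}|)\,ds=\int_0^\infty g^*(t)W'(t)\,dt.$$
A linear map that is contractive in both $L^1$ and $L^\infty$ does not increase $\int_0^tg^*$ for any $t$. Since $W'$ is nonincreasing, such a map does not increase $\|\cdot\|_W$.

A *cutoff* is a compactly supported Lipschitz function $f:\mathbb R^n\to[0,1]$. The passage between operators and lattice functions in the next proof is due to Voiculescu [4, §5].

**Lemma 5.**

(a) *If cutoffs $f_i$ tend to $1$ locally uniformly, then $\kappa\le\liminf_i\max_j\|\partial_jf_i\|_{W_j}$.*

(b) *There are cutoffs $f_i$ with $f_i\to1$ and $\nabla f_i\to0$ in $L^\infty_{\rm loc}$, and with $\limsup_i\max_j\|\partial_jf_i\|_{W_j}\le\kappa$.*

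*Proof.* By Lemma 4, $\kappa=k_{\mathbf W}(U_1,\dots,U_n)$, where $U_j$ is multiplication by $e^{ix_j}$. For normalized Lebesgue measure, the characters $\chi_\xi=e^{i\xi\cdot x}$, $\xi\in\mathbb Z^n$, form an orthonormal basis, and $U_j\chi_\xi=\chi_{\xi+e_j}$. Write $\Delta_ju(\xi)=u(\xi+e_j)-u(\xi)$.

(a) Given a cutoff $f$, put $u(\xi)=\int_{\xi+[0,1]^n}f$ and define $A\chi_\xi=u(\xi)\chi_\xi$. Then $A\in\mathcal R_1^+$, and $U_j^*AU_j-A$ is diagonal with entries
$$\Delta_ju(\xi)=\int_0^1\int_{\xi+se_j+[0,1]^n}\partial_jf\,dx\,ds.$$
This averaging map is contractive in $L^1$ and $L^\infty$. Hence $|[U_j,A]|_{\Phi_{W_j}}\le\|\partial_jf\|_{W_j}$, and (K1) gives (a).

(b) Given $A\in\mathcal R_1^+$ and $\eta>0$, put
$$u(\xi)=\bigl(\langle A\chi_\xi,\chi_\xi\rangle-\eta\bigr)_+,\qquad f(x)=\sum_\xi u(\xi)\prod_l(1-|x_l-\xi_l|)_+.\tag{3}$$
Since $\chi_\xi\to0$ weakly as $|\xi|\to\infty$, the function $u$ has finite support and $f$ is a cutoff. Moreover,
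$$|\Delta_ju(\xi)|\le|\langle(U_j^*AU_j-A)\chi_\xi,\chi_\xi\rangle|,\tag{4}$$
$$\partial_jf(x)=\sum_\xi\Delta_ju(\xi)\,\mathbf 1_{(0,1)}(x_j-\xi_j)\prod_{l\ne j}(1-|x_l-\xi_l|)_+\quad\text{a.e.}\tag{5}$$
The map $\Delta_ju\mapsto\partial_jf$ in (5) is contractive in $L^1$ and $L^\infty$. Taking the diagonal of an operator does not increase symmetric norms. So $\|\partial_jf\|_{W_j}\le|[U_j,A]|_{\Phi_{W_j}}$.

Apply this to a sequence $A_i\to I$ whose commutator norms converge to $\kappa$, with $\eta=1/i$. The corresponding $u_i$ tend to $1$ pointwise, which gives (b). ∎

### A convex body

Let $p_j$ be as in Theorem A and put $q_j=p_j/(p_j-1)$, so that $\sum1/q_j=n-1$. Let
$$Q=\Bigl\{y\in\mathbb R^n:\sum_j|y_j|^{q_j}\le1\Bigr\},\qquad V=|Q|.$$
Dirichlet's integral gives
$$V=\frac{2^n}{(n-1)!}\prod_j\Gamma(2-1/p_j),\qquad\int_Q|y_j|^{q_j}\,dy=\frac V{nq_j}.\tag{6}$$
Let $\omega$ be the outer unit normal of the $C^1$ surface $\partial Q$. Define positive measures on $\partial Q$ by $d\mu_l=y_l\,\omega_l\,dS$ and $\mu=\sum_l\mu_l/p_l$. The divergence theorem and the identity $1+q_j/p_j=q_j$ give
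$$\mu(\partial Q)=V,\qquad\int_{\partial Q}|y_j|^{q_j}\,d\mu=\Bigl(1+\frac{q_j}{p_j}\Bigr)\int_Q|y_j|^{q_j}\,dy=\frac Vn.\tag{7}$$

A *dilation path* is a family $N(t)=\operatorname{diag}(N_1(t),\dots,N_n(t))$ whose entries are positive, nondecreasing and locally Lipschitz, with $\prod_jN_j(t)=t$. Put $\theta_j=tN_j'/N_j$. Then $\theta_j\ge0$ and $\sum\theta_j=1$ almost everywhere. For $y\in\partial Q$, the map $(t,y)\mapsto N(t)y$ has Jacobian $\det N\cdot\langle N^{-1}N'y,\omega\rangle$. Its volume element is therefore
$$\sum_l\theta_l(t)\,d\mu_l(y)\,dt.\tag{8}$$

## 4. Upper bounds

**Proposition 6.** *If $L<\infty$, then $\kappa^n\le2^nL/n!$. Under the hypotheses of Theorem A on $\mathbf W$, we have $\kappa^n\le LV/n$.*

*Proof.* **Rescaling.** Let $f$ be a cutoff with $f(0)=1$, and put $d_j(s)=|\{|\partial_jf|>s\}|$. Suppose that numbers $a_j>0$ satisfy
$$\limsup_{t\to\infty}\int_0^\infty\frac{W_j(t\,d_j(s))}{W_j(t)}\,ds\le a_j.\tag{9}$$
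We claim that $\kappa^n\le L\prod_j a_j$.

Let $t\to\infty$ along a sequence realizing $L$, and put
$$c_t=\Bigl(t^{-1}\prod_ja_jW_j(t)\Bigr)^{1/n},\qquad R_j=\frac{a_jW_j(t)}{c_t}.$$
Then $\prod_j R_j=t$, and $R_j\to\infty$ because $c_t$ is bounded. The cutoffs $f_t(x)=f(x_1/R_1,\dots,x_n/R_n)$ tend to $1$ locally uniformly, and
$$\|\partial_jf_t\|_{W_j}=R_j^{-1}\int_0^\infty W_j(t\,d_j(s))\,ds\le(1+o(1))\,c_t.$$
The claim follows from Lemma 5(a).

**The general bound.** Take $f=(1-a\sum_j|x_j|)_+$ with $a^n=2^n/n!$. Its support has volume $1$, so $d_j=\mathbf 1_{[0,a)}$. Thus (9) holds with $a_j=a$.

**The sharp bound.** For any cutoff, $d_j$ is bounded and has bounded support. So under the hypotheses of Theorem A, the integral in (9) tends to $\int_0^\infty d_j(s)^{1/p_j}\,ds$ by dominated convergence.

Write each $x\ne0$ uniquely as $x_j=\rho^{1/p_j}y_j$ with $\rho>0$ and $y\in\partial Q$. Thus $\rho=\rho(x)$ is the $C^1$ function determined by
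$$\sum_j|x_j|^{q_j}\rho^{1-q_j}=1.\tag{10}$$
By (8), $dx=d\rho\,d\mu(y)$. Define
$$v(x)=\log\rho+\sum_j(p_j-1)|x_j|^{q_j}\rho^{1-q_j}.$$
Since $(p_j-1)(q_j-1)=1$, equation (10) says that the partial derivative of this expression with respect to $\rho$ vanishes. Therefore
$$\partial_jv=p_j\operatorname{sgn}(x_j)\,(|x_j|/\rho)^{q_j-1},\qquad|\partial_jv|^{p_j}=p_j^{p_j}\,|y_j|^{q_j}/\rho.$$
By (7),
$$|\{|\partial_jv|>s\}|=(p_j/s)^{p_j}\,V/n.$$

For large $R$, put $f=\min(1,(1-v/R)_+)$, with $f(0)=1$. We have $0\le v-\log\rho\le P$, where $P=\max_jp_j$. So $f$ is a cutoff whose gradient is supported in $\{e^{-P}\le\rho\le e^R\}$. This set has volume at most $Ve^R$, and on it $|\partial_jv|\le C$ with $C$ independent of $R$. Hence
$$\int_0^\infty d_j(s)^{1/p_j}ds\le\frac1R\int_0^C\min\Bigl\{(Ve^R)^{1/p_j},\ \frac{p_j}s\Bigl(\frac Vn\Bigr)^{1/p_j}\Bigr\}ds\le\Bigl(\frac Vn\Bigr)^{1/p_j}+O(1/R).$$
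For the last step, split the integral at $s=e^{-R/p_j}$. Multiplying over $j$ and letting $R\to\infty$ gives $\kappa^n\le LV/n$. ∎

## 5. Lower bounds

Let $K$ be either $Q$ or $[-\frac12,\frac12]^n$. Let $N(t)$, $t\ge t_0>0$, be a dilation path. The sets $K_t=N(t)K$ increase with $t$ and have volume $|K|\,t$. Define
$$X_j(x)=\frac{x_j}{|K|}\int_{t_0}^\infty\mathbf 1_{K_t}(x)\,\frac{\theta_j(t)}{t^2}\,dt.\tag{11}$$
For every cutoff $f$ we have the Sobolev-type representation
$$\frac1{|K_{t_0}|}\int_{K_{t_0}}f=-\sum_j\int_{\mathbb R^n}X_j\,\partial_jf.\tag{12}$$
To see this for smooth $f$, note that its mean over $K_t$ is $|K|^{-1}\int_Kf(N(t)y)\,dy$. This mean tends to $0$ as $t\to\infty$, and its derivative is $|K|^{-1}\sum_j\theta_jt^{-2}\int_{K_t}x_j\partial_jf$. Integrating in $t$ gives (12). The Lipschitz case follows by mollification.

Put
$$\beta_j=\limsup_{m\to\infty}\frac1{W_j(m)}\int_0^mX_j^*(t)\,dt.$$

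**Lemma 7.** *Suppose that each $X_j$ is bounded and tends to $0$ at infinity. Let $\beta_j<b_j<\infty$. Then there is a ball $B$ such that*
$$\int_{\mathbb R^n\setminus B}|X_jg|\le b_j\|g\|_{W_j}\quad\text{for all }g\text{ and }j.\tag{13}$$
*Moreover, $1\le\kappa\sum_jb_j$.*

*Proof.* Choose $m_0>0$ such that $\int_E|X_j|\le b_jW_j(|E|)$ whenever $|E|\ge m_0$. Choose $B$ so that $|X_j|\le b_jW_j(m_0)/m_0$ outside $B$. By concavity, $\int_E|X_j|\le b_jW_j(|E|)$ then holds for every measurable $E$ disjoint from $B$. Integrating over the level sets of $|g|$ gives (13).

Now insert the cutoffs of Lemma 5(b) into (12). The left side tends to $1$. The integrals over $B$ tend to $0$, and (13) bounds the rest. ∎

**Proposition 8.** *Under the hypotheses of Theorem A on $\mathbf W$, we have $\kappa^n\ge LV/n$.*

*Proof.* We may assume $L>0$. Put $G_j(s)=|\{t>0:W_j(t)/t>s\}|$. We use two standard facts on regular variation. The monotone density theorem [10, Thm. 1.7.2] gives
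$$tW_j'(t)/W_j(t)\to1/p_j.\tag{14}$$
The inversion theorem [10, Thm. 1.5.12], applied to $t/W_j(t)$, gives
$$\lim_{s\to0}\frac{G_j(s/a)}{G_j(s)}=a^{q_j}\quad(a>0),\qquad \lim_{t\to\infty}\frac{G_j(W_j(t)/t)}{t}=1.\tag{15}$$

Take $K=Q$ and define
$$c_j=(V/n)^{1/p_j-1/n},\qquad N_j(t)=c_jW_j(t)\Bigl(\frac t{W_1(t)\cdots W_n(t)}\Bigr)^{1/n}.$$
Since $\prod_j c_j=1$, we have $\prod_j N_j(t)=t$. By (14), $\theta_j(t)\to1/p_j$, and in particular $N_j(t)\to\infty$. Fix $\varepsilon>0$ and choose $t_0$ so that for $t\ge t_0$,
$$0<\theta_j(t)\le\frac{1+\varepsilon}{p_j}\ \text{ a.e.},\qquad N_j(t)\le(1+\varepsilon)\,c_jL^{-1/n}W_j(t).$$

Each $x\notin K_{t_0}$ has the form $N(r)y$, where $y\in\partial Q$ and $r>t_0$ is the first time at which $x\in K_r$. By (11),
$$|X_j(x)|\le\frac{(1+\varepsilon)|x_j|}{Vp_j\,r}\le D_j\,|y_j|\,\frac{W_j(r)}r,\qquad D_j=\frac{(1+\varepsilon)^2c_j}{Vp_jL^{1/n}}.$$
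In particular, $X_j$ is bounded and tends to $0$ at infinity.

The volume element (8) is at most $(1+\varepsilon)\,d\mu\,dt$. Hence, as $s\to0$,
$$|\{|X_j|>s\}|\le Vt_0+(1+\varepsilon)\int_{\partial Q}G_j\Bigl(\frac s{D_j|y_j|}\Bigr)d\mu(y)=(1+\varepsilon+o(1))\,\frac Vn\,G_j(s/D_j).$$
The last step uses (15), (7) and dominated convergence. Domination holds because $|y_j|\le1$ and $G_j$ is nonincreasing.

Take $s=aW_j(t)/t$ with $a>D_j((1+\varepsilon)V/n)^{1/q_j}$. By (15), the measure above is less than $t$ for large $t$. So for large $t$,
$$X_j^*(t)\le aW_j(t)/t=(1+o(1))\,a\,p_jW_j'(t).$$
Integrating in $t$, and using that $X_j$ is bounded while $W_j$ is unbounded, we get
$$\beta_j\le p_jD_j\Bigl(\frac{(1+\varepsilon)V}n\Bigr)^{1/q_j}<\frac{(1+\varepsilon)^3}{VL^{1/n}}\Bigl(\frac Vn\Bigr)^{1-1/n}=\frac{(1+\varepsilon)^3}n\Bigl(\frac{LV}n\Bigr)^{-1/n}.$$
Apply Lemma 7 and let $\varepsilon\to0$. ∎

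For irregular gauges we choose the dilation path greedily.

**Proposition 9.** *Let $0<L\le\infty$ and $K=[-\frac12,\frac12]^n$. There is a dilation path with $t_0=1$ for which each $X_j$ is bounded, tends to $0$ at infinity, and has $\beta_j\le\frac34L^{-1/n}$. Consequently $\kappa\ge\frac4{3n}L^{1/n}$.*

*Proof.* Start with $N_j(1)=1$. Given $N(m)$ for an integer $m$, choose an index $j$ minimizing $N_j(m)/W_j(m)$. On $[m,m+1]$ put $N_j(t)=N_j(m)\,t/m$ and keep the other entries constant. This defines a dilation path. We claim that
$$\limsup_{t\to\infty}\frac{N_j(t)}{W_j(t)}\le L^{-1/n},\qquad\frac{N_j(t)}t\downarrow0.\tag{16}$$

A minimum is at most a geometric mean. So on an interval $[m,m+1]$ where $j$ is chosen,
$$\frac{N_j(t)}{W_j(t)}\le\Bigl(1+\frac1m\Bigr)\Bigl(\frac m{\prod_lW_l(m)}\Bigr)^{1/n}.$$
On the other intervals $N_j/W_j$ is nonincreasing. If $j$ is chosen only finitely often, then $N_j/W_j\to0$. This proves the first part of (16).

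The function $N_j(t)/t=\prod_{l\ne j}N_l(t)^{-1}$ is nonincreasing. Suppose it does not tend to $0$. Then $N_j/W_j$ is bounded away from $0$, because $W_j(t)\le tW_j(1)$. Also, for $l\ne j$, $N_l$ is bounded and so $N_l/W_l\to0$. Thus $j$ is eventually never chosen, and $N_j$ is bounded. This is a contradiction, so (16) holds.

For real $m\ge1$, split the integral in (11) at $t=m$. The part with $t\le m$ is supported in $K_m$. Since $\int_{K_t}|x_j|\,dx=tN_j(t)/4$, its $L^1$ norm is
$$\frac14\int_1^mN_j'(t)\,dt\le\frac{N_j(m)}4.$$
For the part with $t\ge m$, let $r$ be the first time $t\ge m$ at which $x\in K_t$. If there is no such time, this part vanishes at $x$. Otherwise, since $\theta_j\le1$, its absolute value at $x$ is at most
$$\frac{|x_j|}r\le\frac{N_j(r)}{2r}\le\frac{N_j(m)}{2m}.$$
Thus $X_j$ is bounded and tends to $0$ at infinity, and $\int_0^mX_j^*\le\frac34N_j(m)$. Now apply (16) and Lemma 7. ∎

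## 6. A singular tuple with positive modulus

**Proposition 10.** *If $L=\infty$, then $k_{\mathbf W}(\tau)>0$ for some singular commuting tuple $\tau$.*

*Proof.* Take the functions $X_j$ from Proposition 9. They are bounded and $\beta_j=0$. So there is $C\geq1$ with $\int_E|X_j|\le CW_j(|E|)$ for all measurable $E$. Put $B_0=\emptyset$. By this bound and (13), there are balls $B_1\subset B_2\subset\cdots$ exhausting $\mathbb R^n$ such that
$$\int_{\mathbb R^n\setminus B_i}|X_jg|\le C\,4^{-i}\|g\|_{W_j}\qquad(i\ge0).\tag{17}$$
Let $F_i$ be the finite set of lattice points within $\ell^\infty$-distance $1$ of $B_i$.

Choose positive integers $\lambda_l$ with $\lambda_{l+1}\ge4\lambda_l$ and $\lambda_{l+1}>2\operatorname{diam}F_l$. Consider the Riesz product
$$d\nu=\prod_{l\ge1}\bigl(1+l^{-1/2}\cos\lambda_lx_1\bigr)\,\frac{dx}{(2\pi)^n}\qquad\text{on }[0,2\pi)^n.$$
This is a probability measure. The squares of the coefficients $l^{-1/2}$ have divergent sum, so $\nu$ is singular by Zygmund's theorem [11, Ch. V, §7].

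The nonzero Fourier coefficients of $\nu$ are $\prod_l(l^{-1/2}/2)^{|\epsilon_l|}$, at the frequencies $\sum_l\epsilon_l\lambda_le_1$, where $\epsilon_l\in\{0,\pm1\}$ and only finitely many $\epsilon_l$ are nonzero. They tend to $0$ at infinity, so $\chi_\xi\to0$ weakly in $L^2(\nu)$.

A frequency involving some $l>i$ has length at least $\frac23\lambda_{i+1}>\operatorname{diam}F_i$. Hence the Gram matrix of $(\chi_\xi)_{\xi\in F_i}$ in $L^2(\nu)$ is the same as for the $i$-th partial product, whose density is at most $2^i$. The map $S_i:\ell^2(F_i)\to L^2(\nu)$ sending the basis vector at $\xi$ to $\chi_\xi$ therefore satisfies $\|S_i\|^2\le2^i$.

Let $\tau$ be the coordinate tuple on $L^2(\nu)$, and put $U_j=e^{iT_j}$. Given $A\in\mathcal R_1^+$ and $\eta>0$, define $u$ and $f$ by (3), now using the inner product of $L^2(\nu)$. Again $f$ is a cutoff, and (4) and (5) hold. They give
$$\|\mathbf 1_{B_i}\partial_jf\|_{W_j}\le\|\mathbf 1_{F_i}\Delta_ju\|_{W_j}\le|S_i^*(U_j^*AU_j-A)S_i|_{\Phi_{W_j}}\le2^i\,|[U_j,A]|_{\Phi_{W_j}}.$$
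Split (12) over the sets $B_{i+1}\setminus B_i$ and use (17). This yields
$$\int_{K_1}f\le\sum_j\sum_{i\ge0}C\,4^{-i}\,2^{i+1}\,|[U_j,A]|_{\Phi_{W_j}}\le4nC\max_j|[U_j,A]|_{\Phi_{W_j}}.$$
The left side tends to $1$ as $A\to I$ strongly and $\eta\to0$. By (K1) and Lemma 4, $k_{\mathbf W}(\tau)\ge1/(4nC)$. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Propositions 6 and 8 give $\kappa^n=LV/n$. By (6),
$$\gamma_{\mathbf W}=\frac{LV}{n(2\pi)^n}=\frac L{\pi^nn!}\prod_j\Gamma(2-1/p_j).$$
By Lemma 3 and (K2), the singular part of $\tau$ does not affect the modulus. Lemma 1 now gives the general formula. For $\mathcal C^-_{p_j}$ we have $W_j(m)=\sum_{i\le m}i^{-1+1/p_j}\sim p_jm^{1/p_j}$, so $L=\prod_jp_j$. ∎

**Proof of Theorem B.** For every unbounded $\mathbf W$, Propositions 6 and 9 give
$$\Bigl(\frac2{3\pi n}\Bigr)^nL(\mathbf W)\le\gamma_{\mathbf W}\le\frac{L(\mathbf W)}{\pi^nn!}.$$
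Taking suprema with Lemma 2 proves (1), including the case $\Theta(\varphi)=\infty$.

If $\Theta(\varphi)<\infty$, Lemmas 2 and 3 show that $k_\varphi$ vanishes on singular tuples. Part 1 follows from (K2) and Lemma 1.

If $\Theta(\varphi)=\infty$, then $\gamma_\varphi=\infty$. By Lemma 1 and (K2), $k_\varphi(\tau)=\infty$ whenever $M(\tau)>0$. Choose unbounded admissible tuples $\mathbf W^{(i)}$ with $L(\mathbf W^{(i)})\ge i\,2^{in}$. Then $\mathbf W=\sum_{i\ge1}2^{-i}\mathbf W^{(i)}$ is unbounded and admissible, and $L(\mathbf W)=\infty$. Since $k_\varphi\ge k_{\mathbf W}$, Proposition 10 completes part 2.

The remaining assertions follow because diagonalizability mod $\varphi$ is equivalent to $k_\varphi(\tau)=0$. ∎

**Proof of Corollary C.** By Theorem B and Lemma 2, it suffices to show that $L(\mathbf W)=0$ for every unbounded admissible $\mathbf W$.

*Part 1.* The closed graph theorem gives $\Phi_j\le C\Phi^-_{p_j}$, so $W_j(m)\le C'm^{1/p_j}$ for all $j$. If $L(\mathbf W)>0$, these upper bounds force $W_j(m)\ge c\,m^{1/p_j}$ for all $j$ and $m$, with some $c>0$. Summation by parts then gives $\Phi_j\ge\Phi_{W_j}\ge c'\Phi^-_{p_j}$ for all $j$. So no inclusion is strict, contrary to the hypothesis.

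*Part 2.* Let $a_i$ and $b_i$ be the increments of $W_1$ and $W_2$. Admissibility of $W_1$ gives $\Phi_1^*(a_1,\dots,a_m)\le1$, and hence
$$\sum_{i\le m}a_ib_i=\Phi_{W_2}(a_1,\dots,a_m)\le1\quad\text{for all }m.$$
Both sequences are nonincreasing with divergent sums, so both must tend to $0$. Thus $W_j(m)=o(m)$ for $j=1,2$. Chebyshev's sum inequality on the range $l<i\le m$ gives
$$\frac{W_1(m)W_2(m)}m\le\sum_{i>l}a_ib_i+\frac{W_1(l)W_2(m)+W_2(l)W_1(m)}m.$$
Let $m\to\infty$ and then $l\to\infty$. ∎
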